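\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BMO}{\ensuremath{\mathrm{BMO}}}
\newcommand{\AK}{\ensuremath{\mathrm{AK}}}
\newcommand{\nplus}{\ensuremath{\mathrm N^+}}
\newcommand{\Lb}[1]{\ensuremath{\mathrm L_{#1}}}
\newcommand{\Hinf}{\ensuremath{\mathrm H_\infty}}
\newcommand{\W}{\textup{(W)}}
\newcommand{\G}{\mathrm G}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Real interpolation of Hardy-type spaces]{Real interpolation of Hardy-type spaces without fixed point theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

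\begin{abstract}
For quasi-Banach lattices $X$ and $Y$ of measurable functions on $\mathbb T\times\Omega$ with $\Omega$ discrete, Rutsky proved that the $K$-closedness of the Hardy-type couple $(X_A,Y_A)$, its stability under real interpolation and the weak-type $\BMO$-regularity of $(X,Y)$ are the same property. We give a short proof of this theorem by comparing each of its nine conditions with a single inequality for Poisson integrals. Fixed point theorems are replaced by separation in $\mathbb R^n$. The assumption that two of the lattices $X^{1-\theta}Y^\theta$ are Banach is removed, and the inclusion $[(X,Y)_{\theta,1}]_A\subset(X_A,Y_A)_{\theta,\infty}$ is shown to imply $K$-closedness.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the question of when real interpolation commutes with taking the analytic part of a space of functions on the circle. The survey \cite{Kis99} provides the background. We start informally and leave the definitions to Section~\ref{s:main}.

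The model case is a couple of weighted Lebesgue spaces $u\Lb p$ and $v\Lb p$. The corresponding Hardy spaces interpolate in the expected way exactly when $\log(u/v)\in\BMO$; see \cite{CMW,KX}. For a general lattice $X$ the role of the Hardy space is played by the intersection $X_A$ of $X$ with the Smirnov class. Kalton \cite{Kal95} found a substitute for the condition on the weights, called $\BMO$-regularity, which under mild restrictions governs the complex interpolation of such spaces. It is sufficient for the real method too, and it even makes $(X_A,Y_A)$ $K$-closed in $(X,Y)$ \cite{Kis99}. The latter property is known as the $\AK$-stability of $(X,Y)$.

Rutsky \cite{Rut18} showed that $\BMO$-regularity is not necessary here, and identified the right condition, the weak-type $\BMO$-regularity. His main result \cite[Theorem~2.7]{Rut18} is the equivalence of nine conditions; related characterizations appear in \cite{Rut19,Rut22}. His proof, the only one known to us, is long. It contains three fixed point constructions, based on the Powers theorem for compositions of acyclic maps. It also uses Kalton's theorem and the duality and division theory of $\AK$-stability and $\BMO$-regularity from \cite{Kis02,Kis03,Rut11}.

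We give a proof that needs none of this. To describe it, let $P_z$ be the Poisson integral at a point $z$, and put $\sigma_z(\varphi)=\min(P_z\varphi^+,P_z\varphi^-)$. A real function $\varphi$ is in $\BMO$ exactly when $\sigma_z(\varphi-\tau)$ is bounded in $z$ and $\tau\in\mathbb R$. General lattices do not come with weights $u$ and $v$. However, once a probability measure $\nu$ on the disc is fixed, we can use instead functions $f$ and $g$ that nearly maximize $\int P_z\log f\,d\nu$ and $\int P_z\log g\,d\nu$ over the unit balls of $X$ and $Y$. With $\varphi=\log(f/g)$ and constants independent of $\nu$, it turns out that
\begin{align*}
(X,Y)\text{ is $\BMO$-regular}&\iff \int\sup_\tau\sigma_z(\varphi-\tau)\,d\nu(z)\le C,\\
(X,Y)\text{ is $\AK$-stable}&\iff \sup_\tau\int\sigma_z(\varphi-\tau)\,d\nu(z)\le C.
\end{align*}
The point of this description is that raising $X$ and $Y$ to a power only multiplies $\varphi$ by a constant, and multiplying them by a common lattice does not change $\varphi$. Necessity of the second inequality comes from one test function, and sufficiency from a minimax argument. Besides standard facts on lattices, interpolation and $\BMO$, we quote only the Koml\'os theorem and Carleson's corona theorem. The corona theorem is applied once, to two outer functions, and takes the place of the $K$-closedness theorem for weighted Hardy spaces.

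Several ingredients have earlier sources. The maximum above is a value of Kalton's indicator functional \cite{Kal92,Kal95}, whose additivity under products of lattices is the model for Lemma~\ref{l:extr}; see also \cite{Gil}. The minimax step is of the kind used by Maurey \cite{Mau} and Rubio de Francia \cite{RdF}. The link between two-sided conditions such as $\sigma_z\le C$, $\BMO$ and the corona problem goes back to \cite{GJ,Jon}. Splitting a function by bounded analytic multipliers is the bounded $\AK$-stability of \cite{Rut10}. From \cite[Sections~8 and~9]{Rut18} we borrow the way of estimating such a multiplier on two complementary sets, and the idea of moving along a scale through Calder\'on products.

The paper is arranged as follows. Section~\ref{s:main} contains the definitions and the theorem, and Section~\ref{s:facts} the standard facts. In Section~\ref{s:extr} we introduce the second inequality above, called condition \W. Its sufficiency for $\AK$-stability is proved in Section~\ref{s:suff} and its necessity in Section~\ref{s:nec}. Section~\ref{s:bmo} relates it to $\BMO$-regularity, and Section~\ref{s:proof} assembles the proof.

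\section{Statement of the main result}\label{s:main}

Throughout, $\Omega$ is a discrete measure space, that is, an at most countable set of points of finite positive mass. Functions live on $\mathbb T\times\Omega$, and the sets $\mathbb T\times\{\omega\}$ are called \emph{fibres}. A \emph{weight} is a positive function whose logarithm is integrable on every fibre. Thus a weight is, fibre by fibre, the modulus of an outer function.

A \emph{lattice} is a quasi-normed space $X$ of measurable functions, with full support, such that $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. It has the \emph{Fatou property} if its unit ball $B_X$ is closed under convergence almost everywhere. Powers, products and the order dual are given by
\[
\|f\|_{X^\delta}=\bigl\||f|^{1/\delta}\bigr\|_X^\delta,\quad
\|h\|_{XY}=\inf_{h=fg}\|f\|_X\|g\|_Y,\quad
\|g\|_{X'}=\sup_{f\in B_X}\int|fg|.
\]
A lattice $X$ is \emph{$r$-convex} if $X^r$ has an equivalent lattice norm. We write $X_A$ for the set of $f\in X$ that belong to the Smirnov class $\nplus$ on every fibre.

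\begin{definition}
A lattice $X$ has property $(*)$ if every nonzero $f\in X$ is majorized by a weight $g$ with $\|g\|_X\le C\|f\|_X$. We call $X$ admissible if it has property $(*)$, is $r$-convex for some $r>0$, and has the Fatou property for some equivalent quasi-norm.
\end{definition}

For a quasi-Banach couple $(X,Y)$ let $K(t,h)=K(t,h;X,Y)$ be the infimum of $\|f\|_X+t\|g\|_Y$ over all decompositions $h=f+g$. The space $(X,Y)_{\theta,s}$ is quasi-normed by the $l^s$ quasi-norm of $\{2^{-k\theta}K(2^k,h)\}_{k\in\mathbb Z}$. An intermediate space $E$ is of \emph{type $\mathcal C_\alpha(X,Y)$}, $0\le\alpha\le1$, if
\[
\|h\|_E\le C\|h\|_X^{1-\alpha}\|h\|_Y^\alpha\quad(h\in X\cap Y),\qquad
K(t,h)\le Ct^\alpha\|h\|_E\quad(h\in E).
\]
This covers $X$, $Y$ and every space between some $(X,Y)_{\alpha,s}$ and $(X,Y)_{\alpha,\infty}$.

\begin{definition}
A couple of lattices $(X,Y)$ is $\nplus$-stable with respect to $(\cdot,\cdot)_{\theta,s}$ if $[(X,Y)_{\theta,s}]_A=(X_A,Y_A)_{\theta,s}$. It is $\AK$-stable if
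\begin{equation}\label{e:K}
K(t,H;X_A,Y_A)\le CK(t,H;X,Y)
\end{equation}
for all $H\in X_A+Y_A$ and $t>0$.
\end{definition}

Taking $t=\|f\|_X/\|g\|_Y$ gives the other usual form of $\AK$-stability: any decomposition $H=f+g$ can be replaced by an analytic one whose terms have norms at most $C\|f\|_X$ and $C\|g\|_Y$.

\begin{definition}
A couple $(X,Y)$ is $\BMO$-regular if any nonzero $f\in X$ and $g\in Y$ have majorants $u$ and $v$ with $\|u\|_X\le C\|f\|_X$, $\|v\|_Y\le C\|g\|_Y$ and $\|\log(u/v)\|_{\BMO}\le C$ on every fibre. A lattice $X$ is $\BMO$-regular if any nonzero $f\in X$ has a majorant $u$ with $\|u\|_X\le C\|f\|_X$ and $\|\log u\|_{\BMO}\le C$ on every fibre.
\end{definition}

\begin{definition}
A couple $(X,Y)$ in which $X$ is $r$-convex is weak-type $\BMO$-regular if the lattice $(\Lb1,(X^r)'Y^r)_{\eta,p}$ is $\BMO$-regular for some $0<\eta<1$ and $0<p\le\infty$.
\end{definition}

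Corollary~\ref{c:weak} will show that the choice of $r$, $\eta$ and $p$ is immaterial.

\begin{theorem}\label{t:main}
Let $X$ and $Y$ be admissible lattices, and let $0<\theta<1$. Below, $0<\alpha<\beta<1$ and $0<p,q,s\le\infty$, while $E$ and $F$ denote admissible lattices of types $\mathcal C_{\alpha'}(X,Y)$ and $\mathcal C_{\beta'}(X,Y)$ with $0\le\alpha'<\beta'\le1$. The following conditions are equivalent, and in each of them it does not matter whether one choice or all choices of these data are required.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=viii]
\item\label{i:stab} $(X,Y)$ is $\nplus$-stable with respect to $(\cdot,\cdot)_{\theta,s}$.
\item\label{i:ak} $(X,Y)$ is $\AK$-stable.
\item\label{i:efak} $(E,F)$ is $\AK$-stable.
\item\label{i:rak} $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$ is $\AK$-stable.
\item\label{i:rbmo} $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$ is $\BMO$-regular.
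\item\label{i:rw} $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$ is weak-type $\BMO$-regular.
\item\label{i:efw} $(E,F)$ is weak-type $\BMO$-regular.
\item\label{i:w} $(X,Y)$ is weak-type $\BMO$-regular.
\item\label{i:cal} $(X^{1-\theta}Y^\theta)_A\subset(X_A,Y_A)_{\theta,\infty}$.
\item\label{i:new} $[(X,Y)_{\theta,s}]_A\subset(X_A,Y_A)_{\theta,\infty}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2.7]{Rut18}, which is the equivalence of \ref{i:stab}--\ref{i:cal} for narrower ranges of the parameters, under the extra assumption that $X^{1-\theta_j}Y^{\theta_j}$ are Banach lattices for some $0<\theta_0<\theta<\theta_1<1$. The implication $\ref{i:new}\Rightarrow\ref{i:w}$ with $s=1$ answers a question raised after that theorem. As in that theorem, $\Omega$ is discrete; we do not treat general $\Omega$.

\section{Some standard facts}\label{s:facts}

Spaces are identified up to equivalence of quasi-norms. We use the following.

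\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{f:norm} If $X$ is admissible and $r$-convex, then after an equivalent renorming $X^r$ is a Banach lattice with the Fatou property (take the norm of $(X^r)''$; see \cite[Chapter~15]{Zaa}). The same is then true for all smaller $r$. We renorm in this way without further mention.

\item\label{f:ban} If $X$ and $Y$ are Banach lattices with the Fatou property, then so are $X'$, $X^{1-\theta}Y^\theta$, $X+Y$ with the norm $K(t,\cdot)$, and $(X,Y)_{\theta,p}$ for $p\ge1$. Moreover, $X'X=\Lb1$ and $(X,Y)_{\theta,1}\subset X^{1-\theta}Y^\theta\subset(X,Y)_{\theta,\infty}$. See \cite{Cal,Loz,Zaa}.

\item\label{f:pow} We have $(X,Y)_{\theta,p}^\delta=(X^\delta,Y^\delta)_{\theta,p/\delta}$, because up to a constant the $K$-functional of a couple of lattices can be computed on decompositions with disjoint supports. Hence, for admissible $r$-convex $X$ and $Y$,
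\begin{equation}\label{e:cal}
(X,Y)_{\theta,r}\subset X^{1-\theta}Y^\theta\subset(X,Y)_{\theta,\infty}.
\end{equation}

\item\label{f:reit} (Reiteration; see \cite[Sections~3.5 and~3.11]{BL}, \cite{Hol}.) If $(X,Y)$ is any quasi-Banach couple and $E$, $F$ are complete spaces of types $\mathcal C_\alpha(X,Y)$, $\mathcal C_\beta(X,Y)$ with $\alpha<\beta$, then $(E,F)_{\eta,s}=(X,Y)_{(1-\eta)\alpha+\eta\beta,s}$ for $0<\eta<1$ and $0<s\le\infty$.

\item\label{f:l1} The lattice $\Lb1$ is $\BMO$-regular. A weight $f\in\Lb1$ is majorized by $(\mathcal Mf^{1/2})^2$, where $\mathcal M$ is the Hardy--Littlewood maximal operator on the fibres, and the logarithm of a maximal function has $\BMO$ norm at most an absolute constant \cite{CR}.
\end{enumerate}
Also, if $f,g\ge0$ and $0<\alpha<1$, then $f^{1-\alpha}g^\alpha\le t^\alpha f+t^{\alpha-1}g$, so
\begin{equation}\label{e:young}
K(t,f^{1-\alpha}g^\alpha)\le t^\alpha(\|f\|_X+\|g\|_Y).
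\end{equation}

\begin{lemma}\label{l:adm}
If $X$ and $Y$ are admissible and $X$ is $r$-convex, then $X^\delta$, $XY$, $(X,Y)_{\theta,p}$ and $(X^r)'$ are admissible, and $X_A$ is complete.
\end{lemma}

Convexity and the Fatou property follow from \ref{f:norm}--\ref{f:pow} after raising to a small power. Property $(*)$ amounts to two requirements (cf.\ \cite[Lemma~2.2]{Kal95}): $\log^+|f|$ is integrable on fibres for all $f\in X$, and $X$ contains a weight $w$. Both pass to powers, to products and to lattices between $X\cap Y$ and $X+Y$. For $(X^r)'$ the first holds because $\xi w^r\in\Lb1$ for $\xi\in(X^r)'$. For the second, factor a weight from $\Lb1$ as $|f|^r\xi$ with $f\in X$ and $\xi\in(X^r)'$; then $\xi$ is a weight.

For completeness we may take $r\le1$. If $H_n\in X_A$ and $\sum\|H_n\|_X^r<\infty$, then $\sum|H_n|\in X$, so $\sum|H_n|\le|V|$ for an outer function $V$. The series $\sum H_n/V$ converges boundedly almost everywhere, so its sum is in $\Hinf$, and $\sum H_n\in X_A$. \qed

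\medskip
In particular, all inclusions in Theorem~\ref{t:main} are continuous whenever they hold, by the closed graph theorem. From now on all lattices are admissible.

\section{Extremal functions}\label{s:extr}

For $z=(\zeta,\omega)\in\mathbb D\times\Omega$ let $P_z\varphi$ be the Poisson integral of $\varphi(\cdot,\omega)$ at $\zeta$, and let $\G_zf=\exp P_z\log|f|$ be the geometric mean. The letter $\nu$ always denotes a finitely supported probability measure on $\mathbb D\times\Omega$, and $P_\nu\varphi=\int P_z\varphi\,d\nu(z)$.

\begin{lemma}\label{l:eval}
For every $z$ we have $\sup_{f\in B_X}P_z\log^+|f|<\infty$. Consequently, $\G_zf\le C_z\|f\|_X$ for $f\in X$.
\end{lemma}

Otherwise there are $f_n\in B_X$ with $P_z\log^+|f_n|\ge n^2$. The function $f=\sup_n2^{-n}|f_n|$ is in $X$ by \ref{f:norm}, and $P_z\log^+f\ge n^2-n$ for all $n$. This contradicts $(*)$. \qed

\begin{definition}
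A weight $f\in X$ is $(\nu,M)$-extremal in $X$ if $\|f\|_X\le M$ and $P_\nu\log^+(|h|/f)\le M$ for all $h\in B_X$.
\end{definition}

Thus $f$ majorizes the whole unit ball, up to an error whose logarithm is bounded on average. For such an $f$,
\begin{equation}\label{e:extr}
P_\nu\log^+(|h|/f)\le M+\log^+\|h\|_X,\qquad h\in X.
\end{equation}

\begin{lemma}\label{l:extr}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item There is $M$, depending only on $X$, such that for every $\nu$ every $f_0\in B_X$ has a $(\nu,M)$-extremal majorant.
\item If $f$ and $\tilde f$ are $(\nu,M)$-extremal in $X$, then $P_\nu|\log(f/\tilde f)|\le4M$.
\item If $f$ and $g$ are $(\nu,M)$-extremal in $X$ and $Y$, then $f^\delta$ and $fg$ are $(\nu,M')$-extremal in $X^\delta$ and $XY$, where $M'$ depends only on $M$ and $\delta$.
\end{enumerate}
\end{lemma}

To prove (a), choose $M$ so that $|f|\vee|h|\in MB_X$ for $f,h\in B_X$. By Lemma~\ref{l:eval} the supremum $\Phi$ of $P_\nu\log f$ over the weights $f\in B_X$ is finite. Take such a weight with $P_\nu\log f\ge\Phi-1$. For $h\in B_X$,
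\[
P_\nu\log^+(|h|/f)=P_\nu\log(f\vee|h|)-P_\nu\log f\le\log M+1\le M,
\]
so $f\vee|f_0|$ is the required majorant. Part (b) follows by applying \eqref{e:extr} twice. Part (c) follows from \eqref{e:extr} and the inequality $\log^+(xy)\le\log^+x+\log^+y$. \qed

\medskip
We say simply \emph{extremal} when $\nu$ is understood and $M$ does not depend on $\nu$. Constants implicit in $\lesssim$ may depend on the lattices, on fixed exponents and on $M$, but on nothing else.

For a real function $\varphi$ integrable on fibres put
\[
\sigma_z(\varphi)=\min(P_z\varphi^+,P_z\varphi^-),\qquad
\osc_z(\varphi)=\inf_{c\in\mathbb R}P_z|\varphi-c|.
\]
Both quantities are positively homogeneous, and both change by at most $P_z|\psi|$ when $\psi$ is added to $\varphi$. The second is a seminorm, and its supremum over $\zeta\in\mathbb D$ is equivalent to $\|\varphi(\cdot,\omega)\|_{\BMO}$ \cite[Chapter~VI, \S1]{Gar}. Further,
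\begin{equation}\label{e:osc}
\sigma_z(\varphi-\tau)\le\osc_z(\varphi),\qquad\tau\in\mathbb R,
\end{equation}
because $|\varphi-c|$ majorizes $(\varphi-\tau)^+$ if $c\le\tau$ and $(\varphi-\tau)^-$ if $c\ge\tau$. Equality holds up to a factor of~$2$ at $\tau=P_z\varphi$.

\begin{definition}
A couple $(X,Y)$ satisfies condition \W\ if
\[
\int\sigma_z\Bigl(\log\frac fg-\tau\Bigr)\,d\nu(z)\lesssim1
\]
for all $\nu$, all $\tau\in\mathbb R$ and all extremal $f\in X$ and $g\in Y$.
\end{definition}

By Lemma~\ref{l:extr}(b) it is enough to check this for one extremal pair for each $\nu$. By \eqref{e:extr} the condition is not affected by equivalent renormings.

\begin{proposition}\label{p:inv}
Let $\delta>0$, let $0<\alpha<\beta<1$, and let $X$ be $r$-convex. Condition \W\ holds for all or for none of the couples
\[
(X,Y),\quad(X^\delta,Y^\delta),\quad(X^{1-\alpha}Y^\alpha,X^{1-\beta}Y^\beta),\quad(\Lb1,(X^r)'Y^r).
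\]
\end{proposition}

Each of these couples has the form $(X^\gamma Z,Y^\gamma Z)$ with $\gamma>0$, where $Z$ is $\Lb\infty$, $X^{1-\beta}Y^\alpha$ or $(X^r)'$. If $f$, $g$, $h$ are extremal in $X$, $Y$, $Z$, then $f^\gamma h$ and $g^\gamma h$ form an extremal pair for this couple by Lemma~\ref{l:extr}(c). The logarithm of their ratio is $\gamma\log(f/g)$. \qed

\section{Sufficiency of condition (W) for AK-stability}\label{s:suff}

The next lemma turns estimates on average into estimates at every point. We recall the Koml\'os theorem \cite{Kom}: a bounded sequence in $\Lb1$ of a finite measure has a subsequence all of whose subsequences have almost everywhere convergent arithmetic means.

\begin{lemma}\label{l:minimax}
Let $\mathcal K$ be a convex set of pairs of real functions that is bounded in $\Lb1$ on every fibre and closed under convergence almost everywhere. Let $N_z:\mathcal K\to\mathbb R$, $z\in\mathbb D\times\Omega$, be convex functionals such that $N_z(x)$ is continuous in $z$, and $N_z(x)\le\liminf N_z(x_n)$ whenever $x_n\to x$ almost everywhere. Suppose that for every $\nu$ there is $x\in\mathcal K$ with $\int N_z(x)\,d\nu(z)\le c$. Then there is $x\in\mathcal K$ with $N_z(x)\le c$ for all $z$.
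\end{lemma}

Let $z_1,z_2,\dots$ be dense in $\mathbb D\times\Omega$, and fix $n$. The vectors $y\in\mathbb R^n$ such that $y_i\ge N_{z_i}(x)$, $i\le n$, for some $x\in\mathcal K$ form a convex set. If this set missed $(-\infty,c+1/n)^n$, a separating hyperplane would give a probability measure $\nu$ on $\{z_1,\dots,z_n\}$ with $\int N_z(x)\,d\nu\ge c+1/n$ for all $x\in\mathcal K$, contrary to the assumption. So there is $x_n\in\mathcal K$ with $N_{z_i}(x_n)<c+1/n$ for $i\le n$.

If we give the fibres small enough positive masses, $\mathcal K$ becomes bounded in $\Lb1$ of a finite measure. Hence the arithmetic means of a subsequence of $x_n$ converge almost everywhere to some $x\in\mathcal K$. Convexity and semicontinuity give $N_{z_i}(x)\le c$ for all $i$, and continuity in $z$ does the rest. \qed

\begin{proposition}\label{p:split}
Suppose that $(X,Y)$ satisfies \W. There is $c>0$ such that for all $h\in X+Y$ and $t>0$ there are functions $0\le a,b\le1$ with
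\[
\|ah\|_X+t\|bh\|_Y\lesssim K(t,h),\qquad\max(\G_za,\G_zb)\ge c\quad\text{for all }z.
\]
\end{proposition}

By homogeneity let $K(t,h)=1/2$, so that $|h|\le f_0+g_0/t$ with nonnegative $f_0\in B_X$ and $g_0\in B_Y$. Let $X^r$ and $Y^r$ be normed, and take $M$ from Lemma~\ref{l:extr}(a) for both $X$ and $Y$. Put
\begin{gather*}
\mathcal K=\{(a^r,b^r)\mid0\le a,b\le1,\ \|ah\|_X\le2M,\ t\|bh\|_Y\le2M\},\\
N_z(a^r,b^r)=-\G_z(a^r)-\G_z(b^r).
\end{gather*}
The set $\mathcal K$ is convex because $\|ah\|_X^r=\|a^r|h|^r\|_{X^r}$, and likewise for $Y$. It is closed by the Fatou property. On functions with values in $[0,1]$ the geometric mean is concave, and it is upper semicontinuous by Fatou's lemma. On each fibre it is either identically zero in $z$ or the exponential of a harmonic function. Thus Lemma~\ref{l:minimax} is applicable.

Given $\nu$, take $(\nu,M)$-extremal $f\ge f_0$ and $g\ge g_0$, and set
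\[
\varphi=\log\frac{tf}g,\qquad
a=e^{-\varphi^-}=\min\Bigl(1,\frac{tf}g\Bigr),\qquad
b=e^{-\varphi^+}=\min\Bigl(1,\frac g{tf}\Bigr).
\]
Then $a|h|\le2f$ and $b|h|\le2g/t$, so $(a^r,b^r)\in\mathcal K$. By Jensen's inequality and \W,
\[
\int\bigl[\G_z(a^r)+\G_z(b^r)\bigr]\,d\nu\ge\int e^{-r\sigma_z(\varphi)}\,d\nu\ge e^{-rC},
\]
where $C$ does not depend on $\nu$, $h$ or $t$. Lemma~\ref{l:minimax} now gives a single pair in $\mathcal K$ with $(\G_za)^r+(\G_zb)^r\ge e^{-rC}$ for all $z$. We take $c=2^{-1/r}e^{-C}$. \qed

\medskip
The corona theorem \cite{Car}, \cite[Chapter~VIII]{Gar} states that if $V_0,V_1$ lie in the unit ball of $\Hinf$ and $\max(|V_0|,|V_1|)\ge c>0$ in $\mathbb D$, then $U_0V_0+U_1V_1=1$ for some $U_0,U_1\in\Hinf$ whose norms are bounded in terms of $c$.

\begin{corollary}\label{c:ak}
If $(X,Y)$ satisfies \W, then \eqref{e:K} holds for all $H\in(X+Y)_A$. In particular, $(X,Y)$ is $\AK$-stable, and it is $\nplus$-stable with respect to every $(\cdot,\cdot)_{\theta,s}$.
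\end{corollary}

Take $a$ and $b$ from Proposition~\ref{p:split} for $h=H$. On each fibre let $V_0$ and $V_1$ be the outer functions with moduli $a$ and $b$, or zero if the corresponding logarithm is not integrable. Then $|V_0(z)|=\G_za$ and $|V_1(z)|=\G_zb$, so the corona theorem applies with the same $c$ on all fibres. The decomposition $H=U_0V_0H+U_1V_1H$ is analytic, and its terms are dominated by constant multiples of $a|H|$ and $b|H|$. \qed

\section{Necessity of condition (W) and the change of couple on a scale}\label{s:nec}

\begin{proposition}\label{p:nec}
Suppose that for some $0<\theta<1$ and $0<s\le\infty$
\begin{equation}\label{e:test}
K(t,H;X_A,Y_A)\lesssim t^\theta\|H\|_{(X,Y)_{\theta,s}},\qquad H\in X_A\cap Y_A,\quad t>0.
\end{equation}
Then $(X,Y)$ satisfies \W.
\end{proposition}

Fix $\nu$, extremal $f\in X$ and $g\in Y$, and $\tau\in\mathbb R$. Put $t=e^{-\tau}$, $\tilde g=g/t$ and
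\[
\varphi=\log(f/\tilde g)=\log(f/g)-\tau.
\]
Let $\varphi_n$ be $\varphi$ truncated at the levels $\pm n$, and fix $0<\gamma<\min(\theta,1-\theta)$. We test \eqref{e:test} on the outer function $H\in X_A\cap Y_A$ with
\[
|H|=\min(f,\tilde g)\,e^{\gamma|\varphi_n|}\le\min\bigl(f^{1-\gamma}\tilde g^\gamma,f^\gamma\tilde g^{1-\gamma}\bigr).
\]
By \eqref{e:young}, $K(u,H;X,Y)\lesssim\min((u/t)^\gamma,(u/t)^{1-\gamma})$ for all $u>0$, whence $\|H\|_{(X,Y)_{\theta,s}}\lesssim t^{-\theta}$. So $H=H_0+H_1$ with $H_0\in X_A$, $H_1\in Y_A$ and $\|H_0\|_X+\|tH_1\|_Y\lesssim1$. By \eqref{e:extr} the function
\[
\rho=\log^+(|H_0|/f)+\log^+(|H_1|/\tilde g)
\]
satisfies $P_\nu\rho\lesssim1$.

Let $U=H_0/H$, which is in $\nplus$ on every fibre since $H$ is outer. On the set $\{\varphi\le0\}$ we have $|H|=fe^{\gamma\varphi_n^-}$, so $|U|\le e^{\rho-\gamma\varphi_n^-}$. On the set $\{\varphi>0\}$ we have $|H|\ge\tilde g$, so $|U|\le1+|H_1/H|\le2e^\rho$. Together with the symmetric estimates this gives
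\[
|U|\le2e^{\rho-\gamma\varphi_n^-},\qquad|1-U|\le2e^{\rho-\gamma\varphi_n^+}.
\]
At each point $z$ one of the numbers $|U(z)|$ and $|1-U(z)|$ is at least $1/2$. Since $\log|V(z)|\le P_z\log|V|$ for $V\in\nplus$, it follows that
\[
\gamma\,\sigma_z(\varphi_n)\le P_z\rho+\log4.
\]
Integrating against $\nu$ and letting $n\to\infty$, we obtain \W. \qed

\begin{proposition}\label{p:scale}
Let $E$ and $F$ be of types $\mathcal C_\alpha(X,Y)$ and $\mathcal C_\beta(X,Y)$ with $0\le\alpha<\beta\le1$. Then $(X,Y)$ satisfies \W\ if and only if $(E,F)$ does.
\end{proposition}

Choose $s$ so that all four lattices are $s$-convex. By \ref{f:reit} there are $0<\theta_0<\theta_1<1$ and $0<\eta_0<\eta_1<1$ such that
\[
(X,Y)_{\theta_j,s}=(E,F)_{\eta_j,s},\qquad j=0,1.
\]
We use only this relation, which is symmetric in the two couples. So it suffices to derive \W\ for $(X,Y)$ from \W\ for $(E,F)$.

Let $X_j=X^{1-\theta_j}Y^{\theta_j}$ and $\eta=(\eta_0+\eta_1)/2$. By \eqref{e:cal}, $X_j$ is of type $\mathcal C_{\theta_j}(X,Y)$ and contains $(E,F)_{\eta_j,s}$. Hence $(E_A,F_A)_{\eta_j,s}\subset(X_j)_A$, and \ref{f:reit} gives $(X_0,X_1)_{1/2,s}=(E,F)_{\eta,s}$. By Corollary~\ref{c:ak} for $(E,F)$ and \ref{f:reit} for $(E_A,F_A)$,
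\begin{align*}
[(X_0,X_1)_{1/2,s}]_A&=(E_A,F_A)_{\eta,s}
=\bigl((E_A,F_A)_{\eta_0,s},(E_A,F_A)_{\eta_1,s}\bigr)_{1/2,s}\\
&\subset\bigl((X_0)_A,(X_1)_A\bigr)_{1/2,s}.
\end{align*}
Thus $(X_0,X_1)$ satisfies \eqref{e:test}, and therefore \W. By Proposition~\ref{p:inv} so does $(X,Y)$. \qed

\section{BMO-regularity of the real interpolation spaces}\label{s:bmo}

\begin{proposition}\label{p:crit}
A couple $(X,Y)$ is $\BMO$-regular if and only if
\begin{equation}\label{e:crit}
\int\osc_z\Bigl(\log\frac fg\Bigr)\,d\nu(z)\lesssim1
\end{equation}
for all $\nu$ and all extremal $f\in X$ and $g\in Y$. A lattice $X$ is $\BMO$-regular if and only if this holds with $g=1$. A $\BMO$-regular couple satisfies \W.
\end{proposition}

Again one extremal pair for each $\nu$ is enough. If the couple is $\BMO$-regular, the majorants that the definition provides for an extremal pair are themselves extremal, and they satisfy \eqref{e:crit}. Condition \W\ then follows from \eqref{e:osc}.

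Conversely, assume \eqref{e:crit}. By $(*)$ and homogeneity it suffices to find majorants for weights $f_0\in B_X$ and $g_0\in B_Y$. With $M$ from Lemma~\ref{l:extr}(a), put
\[
\mathcal K=\{(\log u,\log v)\mid u\ge f_0,\ v\ge g_0,\ \|u\|_X\le M,\ \|v\|_Y\le M\}
\]
and $N_z=\osc_z(\log u-\log v)$. The set $\mathcal K$ is convex by \ref{f:norm}, since $(u_0^{1-\lambda}u_1^\lambda)^r\le(1-\lambda)u_0^r+\lambda u_1^r$. It is closed by the Fatou property and bounded in $\Lb1$ on fibres by Lemma~\ref{l:eval}. The functionals $N_z$ are convex, and they are continuous in $z$ by Harnack's inequality. They are lower semicontinuous by Fatou's lemma, because the optimal constants in $\osc_z$ remain bounded on $\mathcal K$. For each $\nu$ the set $\mathcal K$ contains the logarithms of an extremal pair. So Lemma~\ref{l:minimax} yields $u$ and $v$ with $\osc_z(\log(u/v))\lesssim1$ for all $z$, as required.

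The statement for one lattice is the case $Y=\Lb\infty$. Here $1$ is extremal, and its majorants have bounded logarithms. \qed

\begin{proposition}\label{p:bmo}
Suppose that $(X,Y)$ satisfies \W. For $j=0,1$ let $E_j=(X,Y)_{\theta_j,p_j}$, where $0<\theta_j<1$ and $0<p_j\le\infty$. Then the couple $(E_0,E_1)$ is $\BMO$-regular. If, in addition, $X$ is $\BMO$-regular, then so is each $E_j$.
\end{proposition}

Raising all lattices to a small power changes neither the assumptions nor the conclusions, by \ref{f:pow} and Proposition~\ref{p:inv}. So let $X$ and $Y$ be Banach, and let $p_j\ge1$. Fix $\nu$ and extremal $f_j\in E_j$. We shall show that near each point $z$ both $f_0$ and $f_1$ are close to constant multiples of one weight from $X$.

For $k\in\mathbb Z$ put
\[
\lambda_{j,k}=K(2^k,f_j),\qquad h_k=\frac{f_0}{\lambda_{0,k}}+\frac{f_1}{\lambda_{1,k}}.
\]
Then $K(2^k,h_k)\le2$ and $h_k\le2h_{k+1}$. Take $a_k$ and $b_k$ from Proposition~\ref{p:split} for $h=h_k$ and $t=2^k$, and let $\psi_k=a_{k+1}b_k$. We have $0\le\psi_k\le1$ and
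\begin{equation}\label{e:psi}
\|\psi_kh_k\|_X\lesssim1,\qquad\|\psi_kh_k\|_Y\lesssim2^{-k}.
\end{equation}

First we assign an index to each point $z$. Since $\lambda_{0,k}\lesssim2^{k\theta_0}$, we have $\|a_kf_0\|_X\lesssim2^{k\theta_0}$ and $\|b_kf_0\|_Y\lesssim2^{-k(1-\theta_0)}$. As $\G_zf_0>0$, Lemma~\ref{l:eval} shows that $\G_za_k\to0$ as $k\to-\infty$ and $\G_zb_k\to0$ as $k\to+\infty$. Recall that $\max(\G_za_k,\G_zb_k)\ge c$ for all $k$. Hence there is $k=k(z)$ with $\G_za_k<c\le\G_za_{k+1}$, and for this index $\G_zb_k\ge c$. Thus $\G_z\psi_{k(z)}\ge c^2$, that is,
\begin{equation}\label{e:cross}
P_z|\log\psi_{k(z)}|\lesssim1.
\end{equation}

Next we construct functions to which extremality can be applied. Choose weights $m_k\ge\psi_kh_k$ with $\|m_k\|_X\lesssim1$. If $X$ is $\BMO$-regular, we also arrange that $\osc_z(\log m_k)\lesssim1$ for all $z$. Fix $0<\varepsilon<1-\max(\theta_0,\theta_1)$, and put
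\[
y_k=m_k^\varepsilon(\psi_kh_k)^{1-\varepsilon},\qquad g_j=\sum_k\lambda_{j,k}y_k.
\]
From $y_k\le m_k$, \eqref{e:psi} and \eqref{e:young} we get $K(2^i,y_k)\lesssim\min(1,2^{(i-k)(1-\varepsilon)})$. Therefore
\[
2^{-i\theta_j}K(2^i,g_j)\lesssim\sum_k2^{-k\theta_j}\lambda_{j,k}\min\bigl(2^{-(i-k)\theta_j},2^{(i-k)(1-\varepsilon-\theta_j)}\bigr).
\]
This is a convolution with a summable sequence, so $\|g_j\|_{E_j}\lesssim\|f_j\|_{E_j}\lesssim1$. By \eqref{e:extr},
\begin{equation}\label{e:g}
P_\nu\log^+(g_j/f_j)\lesssim1.
\end{equation}

Now fix $z$ and $j$, let $k=k(z)$, and work on the fibre of $z$. Since $m_k\ge\psi_kh_k\ge\psi_kf_j/\lambda_{j,k}$, the function $d=\log\bigl(\lambda_{j,k}m_k/(\psi_kf_j)\bigr)$ is nonnegative, and
\[
g_j\ge\lambda_{j,k}y_k\ge(\lambda_{j,k}m_k)^\varepsilon(\psi_kf_j)^{1-\varepsilon}=\psi_kf_je^{\varepsilon d}.
\]
Thus $0\le\varepsilon d\le\log^+(g_j/f_j)+|\log\psi_k|$. The function $\log(m_k/f_j)$ differs from $d+\log\psi_k$ by a constant, so \eqref{e:cross} gives
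\[
\osc_z\Bigl(\log\frac{f_j}{m_k}\Bigr)\le P_z|d+\log\psi_k|\lesssim1+P_z\log^+\frac{g_j}{f_j}.
\]
Integrating and using \eqref{e:g}, we arrive at
\[
\int\osc_z\Bigl(\log\frac{f_j}{m_{k(z)}}\Bigr)\,d\nu(z)\lesssim1,\qquad j=0,1.
\]
The triangle inequality now gives \eqref{e:crit} for $f_0/f_1$. If $X$ is $\BMO$-regular, it also gives $\int\osc_z(\log f_j)\,d\nu\lesssim1$. Both claims follow from Proposition~\ref{p:crit}. \qed

\begin{corollary}\label{c:weak}
Let $X$ be $r$-convex, $0<\eta<1$ and $0<p\le\infty$. Then $(X,Y)$ satisfies \W\ if and only if $(\Lb1,(X^r)'Y^r)_{\eta,p}$ is $\BMO$-regular.
\end{corollary}

Let $Z=(X^r)'Y^r$ and $F=(\Lb1,Z)_{\eta,p}$. By Proposition~\ref{p:inv} we may replace $(X,Y)$ with $(\Lb1,Z)$. If this couple satisfies \W, then $F$ is $\BMO$-regular by \ref{f:l1} and Proposition~\ref{p:bmo}. Conversely, if $F$ is $\BMO$-regular, then so is the couple $(\Lb1,F)$, by \ref{f:l1}. That couple satisfies \W\ by Proposition~\ref{p:crit}, and hence so does $(\Lb1,Z)$ by Proposition~\ref{p:scale}. \qed

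\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We check that each of the ten conditions, for any fixed choice of its data, is equivalent to \W\ for $(X,Y)$. This also settles the claim about one or all choices.

By Corollary~\ref{c:ak} and \eqref{e:cal}, condition \W\ implies \ref{i:stab}, \ref{i:ak}, \ref{i:cal} and \ref{i:new}. Each of these in turn implies \eqref{e:test}: with the given $s$ for \ref{i:stab} and \ref{i:new}, with $s=\infty$ for \ref{i:ak}, and, by \eqref{e:cal}, with $s=r$ for \ref{i:cal}, where $X$ and $Y$ are $r$-convex. So each of them implies \W\ by Proposition~\ref{p:nec}. Condition \ref{i:w} is equivalent to \W\ by Corollary~\ref{c:weak}.

In particular, $\AK$-stability, weak-type $\BMO$-regularity and \W\ coincide for every couple of admissible lattices. We apply this to $(E,F)$ and to $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$, which is admissible by Lemma~\ref{l:adm}. Proposition~\ref{p:scale} then shows that each of \ref{i:efak}, \ref{i:rak}, \ref{i:rw} and \ref{i:efw} is equivalent to \W\ for $(X,Y)$.

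Finally, \W\ implies \ref{i:rbmo} by Proposition~\ref{p:bmo}, and \ref{i:rbmo} implies \W\ by Propositions~\ref{p:crit} and~\ref{p:scale}. \qed

\end{document}
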